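# Free monads in double categories: an exact criterion and a converse to the Fiore–Gambino–Kock theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore, Gambino and Kock proved that a strict double category with a cofolding admits free monads if its horizontal 2-category does. We give a necessary and sufficient condition for an arbitrary pseudo double category 𝔻 to have a free-monad double adjunction over 𝔻, and show that this adjunction is monadic. We deduce their theorem under a strictly weaker hypothesis than a cofolding. We also prove its converse, without any cofolding, whenever the categories of endomorphisms have initial objects preserved by precomposition. Finite examples show that the converse can fail without such a condition, and that the theorem fails if "cofolding" is replaced by "folding".

## 1. Known results

For a double category 𝔻, let U: 𝕄nd(𝔻) → 𝔼nd(𝔻) be the forgetful double functor from monads to endomorphisms, as defined in [FGK11]. Consider four properties.

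- **(H)** The horizontal bicategory admits the construction of free monads [FGK12, Def. 9.1]. That is, each endomorphism Q has a monad Q\* and a 2-cell ι: Q → Q\* such that, for every monad S, restriction along ι is an isomorphism from the category of horizontal monad maps S → Q\* to that of horizontal endomorphism maps S → Q.
- **(V⁻)** U has a vertical left adjoint R, possibly a pseudo double functor. This is the definition of "𝔻 admits the construction of free monads" in [FGK11].
- **(V)** U has a vertical left adjoint whose unit, at each object, lies over an identity vertical arrow. This is the definition in [FGK12].
- **(V⁺)** U has a vertical left adjoint *over* 𝔻. That is, R commutes with the forgetful double functors to 𝔻, and the unit and counit lie over identity transformations.

Clearly (V⁺) ⇒ (V) ⇒ (V⁻).

Fiore, Gambino and Kock proved (H) ⇒ (V⁻) for framed bicategories with suitable equalizers and coproducts [FGK11, Thm. 3.7]. They then improved this as follows.

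> **Theorem** [FGK12, Thm. 9.6]. If 𝔻 is a strict double category with a cofolding, then (H) ⇒ (V).

The adjoint they construct lies over 𝔻. To my knowledge this is still the best result on the double adjunction, and no converse is known.

Later work treats the ordinary functor U₀ between the vertical categories. Gambino, Garner and Vasilakopoulou [GGV25, §2.2] study its left adjoint. Aravantinos-Sotiropoulos, Tsantilas and Vasilakopoulou [ATV26, §3] prove that U₀ has a left adjoint and is monadic for fibrant double categories that have suitable stable local colimits or are locally presentable. Those statements do not concern horizontal monad maps or monad squares.

## 2. Definitions and new results

### Notation

Double categories are pseudo in the horizontal direction. We suppress associativity and unit constraints, as coherence permits [GP99, Thm. 7.5]. We write 𝔻₀ for the category of objects and vertical arrows, and 𝔻₁ for the category of horizontal arrows and squares.

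A square α: F → G *over* (u,v) has top F, bottom G, left side u and right side v. It is *globular*, or a *2-cell*, if u and v are identities. Horizontal composition is written by juxtaposition in applicative order. Vertical composition is written ∘, and juxtaposition binds more tightly. The horizontal identity square on u is 1ᵤ. We use the interchange law without comment.

We recall the definitions of [FGK11].

- A *vertical endomorphism map* p: P → P′ over u is a square over (u,u).
- A *horizontal endomorphism map* (F,φ): P → Q has a 2-cell φ: QF → FP. Composition is (G,ψ)(F,φ) = (GF, Gφ∘ψF).
- An *endomorphism square* (p,α,q): (F,φ) → (G,ψ) consists of vertical endomorphism maps p, q over u, v and a square α: F → G over (u,v) such that

$$(\alpha p)\circ\varphi=\psi\circ(q\alpha).\tag{1}$$

Units and multiplications of monads are written e and m. A vertical monad map τ over v satisfies τ∘e = e∘1ᵥ and τ∘m = m∘(ττ). A horizontal monad map (F,φ): S → T satisfies

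$$\varphi\circ eF=Fe,\qquad \varphi\circ mF=Fm\circ\varphi S\circ T\varphi .$$

Monad squares are endomorphism squares whose four sides are monad maps.

A *Q-algebra* is a horizontal arrow G with a 2-cell a: QG → G, that is, a horizontal endomorphism map from an identity to Q. Likewise, an Eilenberg–Moore algebra for a monad T is a horizontal monad map from an identity monad to T.

### Three definitions

**Definition 2.1.** A *recursor* for Q: Y → Y is a horizontal arrow Q\*: Y → Y with 2-cells e: 1 → Q\* and s: QQ\* → Q\* having the following property. Suppose given

- a vertical endomorphism map q: Q → Q′ over v,
- a Q′-algebra (G,a), and
- a square α: F → G over (u,v).

Then there is a unique square h: Q\*F → G over (u,v) such that

$$h\circ eF=\alpha,\qquad h\circ sF=a\circ(qh).\tag{2}$$

We call h the *solution* of (q,a,α). A *local recursor* is required to have this property only when u and v are identities.

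In the local case we may take q = 1, by replacing a with a∘qG. So a local recursor exhibits (Q\*F, sF) as the free Q-algebra on F, for every F. The local notion is known. It is algebraic freeness in the sense of Kelly [Kel80], in the form of [FGK11, Thm. 1.1], which follows Staton. In a monoidal category it is the list object of Fiore and Saville [FS17]. Definition 2.1 adds recursion along vertical arrows.

Recall that a *conjoint* of a vertical arrow z: X → X₁ is a horizontal arrow ž: X₁ → X with squares β: 1 → ž over (z,1) and γ: ž → 1 over (1,z), such that γ∘β is the horizontal identity on z and βγ is the identity 2-cell of ž.

**Definition 2.2.** A *weak restriction* of G along (u,v) is a square c: W → G over (u,v) such that every square A → G over (u,v) equals c∘k for a unique 2-cell k.

We say that 𝔻 *has weak restrictions* if such a c exists whenever there is some square over (u,v) with bottom G.

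We say that 𝔻 is *reducible* if, whenever there is such a square, u factors as w∘z, where z has a conjoint and G has a weak restriction along (w,v).

Every framed bicategory (fibrant double category) has weak restrictions, given by its cartesian squares.

**Definition 2.3.** We say that 𝔻 *has zeros* if each object Y has an endomorphism 0 such that 0F is initial in its hom-category for every F: X → Y. We say that 𝔻 is *grounded* if every endomorphism receives a 2-cell from an endomorphism that has a local recursor.

A double category with zeros is grounded, because 0 maps to every endomorphism of Y and has the identity of Y as a local recursor. Spans in a pretopos, relations between sets, and profunctors all have zeros.

### Results

**Theorem A (exact criterion).** An arbitrary double category satisfies (V⁺) if and only if every endomorphism has a recursor. In that case (H) holds, and both components U₀ and U₁ of U are strictly monadic.

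**Theorem B (reduction).** In a reducible double category every local recursor is a recursor, and hence (H) ⇔ (V⁺). A double category is reducible if it has a cofolding, or all conjoints, or weak restrictions.

**Theorem C (converse).** Let 𝔻 be grounded, for instance with zeros.

1. (V) ⇒ (V⁺). In particular, (V) ⇒ (H).
2. If 𝔻 has weak restrictions, then (V⁻) ⇒ (V⁺).

Theorem C is a rigidity statement. An adjoint as in (V) could a priori change the underlying arrow of a horizontal endomorphism map. The theorem shows that, up to isomorphism, it cannot.

Since (H) implies groundedness (Lemma 3.5), we obtain the following form of the Fiore–Gambino–Kock theorem.

**Corollary.** A reducible double category satisfies (H) if and only if it is grounded and satisfies (V). For a double category with conjoints and zeros, (H) ⇔ (V) ⇔ (V⁺). For a framed bicategory with zeros, all four properties are equivalent.

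**Theorem D (sharpness).**

1. Let 𝒱 be any category of monotone maps containing all complete lattices as objects. Let 𝕃(𝒱) have complete lattices as objects, monotone maps as horizontal arrows, 𝒱 as vertical arrows, and one square F → G over (u,v) exactly when vF ≤ Gu. Then 𝕃(𝒱) satisfies (H), and the following are equivalent:
   - 𝕃(𝒱) satisfies (V);
   - 𝕃(𝒱) is reducible;
   - every map in 𝒱 preserves nonempty joins.

   It has all conjoints only if the maps in 𝒱 also preserve the empty join.
2. There is a finite strict double category with a folding that satisfies (H) but not (V⁻).
3. There is a finite strict framed bicategory with a cofolding that satisfies (V) but not (H).
4. There is a strict double category with a cofolding and zeros that satisfies (V⁻) but neither (V) nor (H).

Section 8 gives two applications. The first shows that the hypotheses in the two main examples of [FGK11] are necessary. The second is an existence theorem that needs no conjoints or restrictions.

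## 3. Properties of recursors

Let (Q\*,e,s) be a recursor for Q. Lemmas 3.1–3.4 and their proofs also hold for a local recursor, provided all vertical arrows of 𝔻 involved are identities. A *homomorphism* is a 2-cell commuting with Q-algebra structures. By (2), a homomorphism out of (Q\*F,sF) is determined by its composite with eF.

**Lemma 3.1.** Let m: Q\*Q\* → Q\* be the homomorphism with m∘eQ\* = 1, and put ι = s∘Qe. Then (Q\*,e,m) is a monad, and s = m∘ιQ\*.

*Proof.* The homomorphisms m∘Q\*e and 1 both give e when composed with e, so they are equal. The homomorphisms m∘mQ\* and m∘Q\*m both give m when composed with eQ\*Q\*, so they are equal. Finally,

$$m\circ\iota Q^*=m\circ sQ^*\circ QeQ^*=s\circ Q(m\circ eQ^*)=s.\qquad\square$$

**Lemma 3.2.** Let T be a monad and q: Q → T a vertical endomorphism map over v. There is a unique vertical monad map q♯: Q\* → T with q♯∘ι = q.

*Proof.* Any such monad map h lies over v. Since s = m∘ιQ\*, it satisfies

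$$h\circ e=e\circ 1_v,\qquad h\circ s=m\circ(qh).$$

So it is the solution of (q, m, e∘1ᵥ), which proves uniqueness.

Conversely, let h be this solution. Then h∘ι = m∘(q(h∘e)) = m∘Te∘q = q. The squares h∘m and m∘(hh) both give h when composed with eQ\*. Moreover,

$$h\circ m\circ sQ^*=h\circ s\circ Qm=m\circ\big(q(h\circ m)\big),$$

$$m\circ(hh)\circ sQ^*=m\circ mT\circ(qhh)=m\circ\big(q(m\circ(hh))\big).$$

Both therefore solve (q,m,h), and so they are equal. Thus h is a monad map. ∎

**Lemma 3.3.** Let (F,φ): S → Q\* and (G,ψ): S′ → T be horizontal monad maps. Let σ: S → S′ and τ: Q\* → T be vertical monad maps over u and v, and let α: F → G be a square over (u,v). Put

$$h_1=(\alpha\sigma)\circ\varphi,\qquad h_2=\psi\circ(\tau\alpha).$$

If h₁∘ιF = h₂∘ιF, then h₁ = h₂. That is, (σ,α,τ) is a monad square.

*Proof.* Put q = τ∘ι and a = Gm∘ψS′: TGS′ → GS′. We show that both squares solve (q, a, Ge∘α). The unit laws give h₁∘eF = Ge∘α = h₂∘eF. Next,

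$$h_2\circ sF=\psi\circ mG\circ(q\tau\alpha)=Gm\circ\psi S'\circ T\psi\circ(q\tau\alpha)=a\circ(qh_2).$$

The hypothesis says that h₁∘ιF = ψ∘(qα). Hence

$$\begin{aligned}
h_1\circ sF&=(\alpha\sigma)\circ Fm\circ\varphi S\circ Q^*\varphi\circ\iota Q^*F\\
&=Gm\circ\big((h_1\circ\iota F)\sigma\big)\circ Q\varphi\\
&=Gm\circ\psi S'\circ(q\alpha\sigma)\circ Q\varphi\\
&=a\circ(qh_1).\qquad\square
\end{aligned}$$

The next two lemmas are essentially [FGK11, Thm. 1.1]. We include proofs for completeness.

**Lemma 3.4.** Let S be a monad and φ: QF → FS a 2-cell. There is a unique horizontal monad map (F,χ): S → Q\* with χ∘ιF = φ.

*Proof.* Give FS the Q-algebra structure a = Fm∘φS. Let χ: Q\*F → FS be the homomorphism with χ∘eF = Fe. Then χ∘ιF = a∘QFe = φ.

By associativity, Fm: (FSS,aS) → (FS,a) is a homomorphism. So χ∘mF and Fm∘χS∘Q\*χ are homomorphisms. Both give χ when composed with eQ\*F, so they are equal. Thus (F,χ) is a monad map. Uniqueness follows from Lemma 3.3 with σ, α and τ identities. ∎

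**Lemma 3.5.** Property (H) holds if and only if every endomorphism has a local recursor.

*Proof.* Given a local recursor, the restriction functor in (H) is bijective on objects by Lemma 3.4 and fully faithful by Lemma 3.3.

Conversely, apply (H) with S an identity monad. It identifies Eilenberg–Moore Q\*-algebras with Q-algebras, preserving underlying arrows and 2-cells. Since (Q\*F,mF) is the free Eilenberg–Moore algebra on F, the triple (Q\*, e, m∘ιQ\*) is a local recursor. ∎

## 4. Proof of Theorem A

We use an intermediate condition, which is needed again in Section 6.

> **(P)** Each endomorphism Q has a universal arrow ι: Q → Q\* to U₀ that is globular. For each horizontal endomorphism map (F,φ): P → Q there is a horizontal monad map (F,φ\*): P\* → Q\* such that (ι,1,ι): (F,φ) → (F,φ\*) is an endomorphism square and a universal arrow to U₁.

Clearly (V⁺) implies (P). We show that recursors give (V⁺), and that (P) gives recursors.

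### Recursors give (V⁺)

Put RQ = Q\*. On vertical maps put Rq = q\* := (ι∘q)♯. This is functorial by Lemma 3.2.

For (F,φ): P → Q, Lemma 3.4 gives a unique monad map R(F,φ) = (F,φ\*): P\* → Q\* with

$$\varphi^*\circ\iota F=F\iota\circ\varphi.\tag{3}$$

By uniqueness, R preserves horizontal identities. It also preserves horizontal composites, because

$$G\varphi^*\circ\psi^*F\circ\iota GF=G\varphi^*\circ G\iota F\circ\psi F=GF\iota\circ G\varphi\circ\psi F .$$

For an endomorphism square (p,α,q): (F,φ) → (G,ψ), equations (1) and (3) give

$$(\alpha p^*)\circ\varphi^*\circ\iota F=G\iota\circ(\alpha p)\circ\varphi=G\iota\circ\psi\circ(q\alpha)=\psi^*\circ(q^*\alpha)\circ\iota F.$$

By Lemma 3.3, R(p,α,q) := (p\*,α,q\*) is a monad square. Since R leaves underlying squares unchanged, it preserves their compositions and the constraints. So R is a double functor over 𝔻.

By (3), the maps ι and the squares (ι,1,ι) form a vertical transformation 1 ⇒ UR. Its components at objects are universal by Lemma 3.2.

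Now let (p,α,q): (F,φ) → U(G,ψ) be an endomorphism square into a monad map. The only possible factorization through (ι,1,ι) is (p♯,α,q♯). This is a monad square by Lemma 3.3, since the required equation, composed with ιF, is (1). So the components at horizontal arrows are universal too.

The resulting counit has components ε = 1♯: T\* → T and (ε,1,ε). It respects horizontal composition and identities, because its underlying squares are identities. This proves (V⁺). Property (H) follows from Lemma 3.5.

### (P) gives recursors

Write q♯ for the extension of q along ι, and put s = m∘ιQ\*. For an object X, let ε: (1_X)\* → 1_X be the monad map with ε∘ι = 1.

Regard a Q-algebra (A,a) as a horizontal map 1_X → Q, and put

$$\hat a=A\varepsilon\circ a^*:\ Q^*A\to A .$$

This is an Eilenberg–Moore algebra structure, since (A,a\*) and ε are monad maps. By (3), which is part of (P), we have â∘ιA = a.

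Let (B,b) be an Eilenberg–Moore algebra for a monad T. Let q: Q → T lie over v, and let h: A → B lie over (u,v). We claim that

$$h\circ a=b\circ(qh)\quad\Longrightarrow\quad h\circ\hat a=b\circ(q^\sharp h).\tag{4}$$

Indeed, the left equation says that (1ᵤ,h,q): (A,a) → U(B,b) is an endomorphism square. By (P) it factors through (ι,1,ι) by a monad square, which must be (1ᵤ∘ε, h, q♯). Equation (1) for this monad square is the right equation.

Apply (4) with (A,a) = (Q\*F,sF), (B,b) = (Q\*F,mF), q = ι and h = 1. This gives

$$\widehat{sF}=mF.\tag{5}$$

Now let (q,a,α) be as in Definition 2.1. Put q′ = ι∘q: Q → (Q′)\* and τ = (q′)♯. For any h: Q\*F → G over (u,v) we have a∘(qh) = â∘(q′h).

If h is a solution, then (4) and (5) give h∘mF = â∘(τh). Composing with Q\*eF gives

$$h=\hat a\circ(\tau\alpha).$$

This proves uniqueness. Conversely, define h by this formula. The unit laws give h∘eF = α, and

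$$h\circ sF=\hat a\circ mG\circ(q'\tau\alpha)=\hat a\circ(q'h)=a\circ(qh).$$

So (Q\*,e,s) is a recursor.

### Monadicity

For U₀ we use the standard argument for monoids, via Beck's theorem [ML98, VI.7]; compare [ATV26, Thm. 3.7].

Let k: T → P be a split coequalizer in 𝔼nd(𝔻)₀ of two vertical monad maps. It is preserved by the horizontal power functors P ↦ Pⁿ on 𝔼nd(𝔻)₀, for all n ≥ 0. So there are unique maps e: P⁰ → P and m: P² → P with e∘k⁰ = k∘e and m∘k² = k∘m. They are globular, because the vertical arrow under k is an epimorphism.

Since each kⁿ is a split epimorphism, the monad laws hold for P. For the same reason, a map l from P to a monad is a monad map whenever l∘k is. Thus U₀ creates these coequalizers, and it is strictly monadic.

For U₁, consider an algebra structure (c,α,d): (F,φ\*) → (F,φ) for the monad U₁R₁, where (F,φ): P → Q. The algebra laws say exactly that α = 1 and that c and d are U₀R₀-algebra structures. So c and d are the counits of unique monad structures on P and Q. The only remaining condition is (1), which reads

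$$Fc\circ\varphi^*=\varphi\circ dF.\tag{6}$$

If (F,φ) is a monad map, then (6) holds, because (c,1,d) is the counit. Conversely, (6) gives φ∘eF = Fc∘φ\*∘eF = Fe. It also gives

$$\begin{aligned}
\varphi\circ mF\circ ddF&=Fc\circ\varphi^*\circ mF\\
&=Fm\circ Fcc\circ\varphi^*P^*\circ Q^*\varphi^*\\
&=Fm\circ\varphi P\circ Q\varphi\circ ddF .
\end{aligned}$$

The square ddF has the section ιιF, so (F,φ) is a monad map.

Finally, an endomorphism square (p,α,q) is a morphism of algebras exactly when p and q are, that is, exactly when it is a monad square. So U₁ is strictly monadic. ∎

## 5. Proof of Theorem B

Let 𝔻 be reducible, let (Q\*,e,s) be a local recursor, and let (q,a,α) be as in Definition 2.1. Since the square α exists, we can write u = w∘z, with a conjoint (ž,β,γ) of z and a weak restriction c: W → G along (w,v).

The map δ ↦ δ∘Aβ is a bijection from squares Až → G over (w,v) to squares A → G over (u,v). By the two conjoint equations, its inverse is h ↦ h(1_w∘γ). Therefore

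$$\Phi_A(k)=c\circ k\circ A\beta$$

is a bijection from 2-cells Až → W to squares A → G over (u,v). It is natural with respect to 2-cells in A.

Let b: QW → W be the 2-cell with c∘b = a∘(qc). Then

$$\Phi_{QA}(b\circ Qk)=a\circ(qc)\circ Qk\circ QA\beta=a\circ\big(q\,\Phi_A(k)\big).$$

Consequently, for a 2-cell k: Q\*Fž → W, the square Φ(k) satisfies (2) if and only if

$$k\circ eF\check z=\Phi_F^{-1}(\alpha),\qquad k\circ sF\check z=b\circ Qk .$$

These equations have exactly one solution, because Q\* is a local recursor. So Q\* is a recursor. Theorem A and Lemma 3.5 now give (H) ⇔ (V⁺).

It remains to check the three classes of examples.

- If 𝔻 has weak restrictions, take z = 1.
- If 𝔻 has all conjoints, take z = u and w = 1. Let (v̌,β,γ) be a conjoint of v. Then γG: v̌G → G is a weak restriction along (1,v): a square h over (1,v) factors through it by the unique 2-cell βh.
- A cofolding Λ provides conjoints. Take for ž the coholonomy of z, and for β and γ the squares that Λ sends to the identity of ž. The conjoint equations hold because Λ is a double functor that is faithful on squares. ∎

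## 6. Proof of Theorem C

Let R ⊣ U be a vertical adjunction with unit η, as in part 1 or part 2. We prove (P), which gives (V⁺) by Section 4.

For a horizontal endomorphism map f = (F,φ), write Rf = (F′,φ′). Let n_f: F → F′ be the square of 𝔻 underlying η_f.

**Step 1.** *For each Q there are a monad Q\* on the same object, a 2-cell ι: Q → Q\* and an isomorphism of monads c_Q: Q\* → RQ with η_Q = c_Q∘ι.*

In part 1, take c_Q = 1.

In part 2, let η_Q lie over u, and let c: Q\* → RQ be a weak restriction of RQ along (u,u). Define 2-cells ι, e and m by

$$c\circ\iota=\eta_Q,\qquad c\circ e=e\circ1_u,\qquad c\circ m=m\circ(cc).$$

By uniqueness of factorizations through c, these make Q\* a monad and c a monad map.

Universality of η_Q gives a monad map r: RQ → Q\* with r∘η_Q = ι, and then gives c∘r = 1. Since ι is globular, the vertical arrow under r is left inverse to u. So r∘c is globular. From c∘(r∘c) = c we get r∘c = 1. This proves Step 1.

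In both parts, ι is a universal arrow to U₀. In particular it is universal among 2-cells from Q to monads on the same object. By Lemma 3.2, a local recursor for Q has the same property. So whenever Q has a local recursor, we may take Q\* to be that local recursor, after changing c_Q by a globular isomorphism. In part 2 it is then a recursor, by Theorem B.

**Step 2.** *If Z has a local recursor and f = (F,φ): P → Z, then n_f is invertible in 𝔻₁.*

Lemma 3.4 gives a monad map (F,φ\*): P\* → Z\* satisfying (3). So j = (ι,1,ι): f → U(F,φ\*) is an endomorphism square. Equation (1) for η_f gives

$$(n_fc_P)\circ\varphi^*\circ\iota F=(n_f\eta_P)\circ\varphi=\varphi'\circ(\eta_Zn_f)=\varphi'\circ(c_Zn_f)\circ\iota F .$$

Lemma 3.3 applies. In part 1 all these squares are globular, and in part 2 Z\* is a recursor. Hence

$$k=(c_P,n_f,c_Z):(F,\varphi^*)\to Rf$$

is a monad square, and Uk∘j = η_f.

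Universality of η_f gives a monad square ρ with Uρ∘η_f = j. Then U(k∘ρ)∘η_f = η_f, so k∘ρ = 1. On underlying squares, these two equations say that ρ is a two-sided inverse of n_f.

**Step 3.** *The square n_f is invertible for every f: P → Q.*

Choose a 2-cell θ: Z → Q where Z has a local recursor. Then g = (1,θ) is a horizontal endomorphism map Q → Z. By Step 2, both n_g and n_{gf} are invertible.

Since η is a vertical transformation, n_{gf} is the horizontal composite n_g n_f followed by the invertible comparison RgRf ≅ R(gf). So n_g n_f is invertible.

Let v be the vertical arrow under η_Q. It is the right side of n_f and the left side of n_g, so it is invertible. Hence δ = 1ᵥ∘n_g⁻¹ is an invertible square whose left side is an identity. We may therefore form the invertible square δF′. Interchange gives

$$\delta F'\circ(n_gn_f)=(\delta\circ n_g)\,n_f=1_v\,n_f=n_f .$$

So n_f is invertible.

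**Step 4.** For any f = (F,φ): P → Q, define the 2-cell

$$\varphi^*=(n_fc_P)^{-1}\circ\varphi'\circ(c_Qn_f).$$

Since c_P and c_Q are isomorphisms of monads, the monad-map equations for φ′ transport to φ\*. By construction, k = (c_P,n_f,c_Q): (F,φ\*) → Rf is an invertible monad square. Therefore Uk⁻¹∘η_f = (ι,1,ι) is a universal arrow to U₁. This is (P). ∎

## 7. Proof of Theorem D

For a monotone self-map Q of a poset, call z *prefixed* if Qz ≤ z. In all four examples, a square is determined by its boundary.

### Part 1: complete lattices

Prefixed points are closed under meets. Let Q\*y be the least prefixed point above y. This defines a local recursor, so (H) holds. The constant maps with value ⊥ are zeros.

Suppose the maps in 𝒱 preserve nonempty joins, and that vF ≤ Gu for some F. Then

$$Wx=\bigvee\{y: vy\le Gux\}$$

is a nonempty join. So W is the largest monotone map with vW ≤ Gu. Thus 𝕃(𝒱) has weak restrictions and is reducible. Reducibility implies (V) by Theorem B.

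Now assume (V). By Theorems C and A, and uniqueness of local recursors, each Q\* is a recursor. Let v: Y → Y′ be in 𝒱. Let (yᵢ) be a nonempty family in Y, indexed by an ordinal. Put

$$b=\bigvee_i y_i,\qquad g=\bigvee_i vy_i,\qquad I=\{y: vy\le g\}.$$

The set I is a down-set containing every yᵢ. We must show that b ∈ I.

First we show that, for every monotone Q on Y,

$$Q(I)\subseteq I\quad\Longrightarrow\quad Q^*(I)\subseteq I.\tag{7}$$

Put Q′y′ = g if y′ ≤ g, and Q′y′ = ⊤ otherwise. Then vQ ≤ Q′v and Q′g ≤ g. Regard y ∈ I and g as maps from the one-point lattice. Definition 2.1 then gives vQ\*y ≤ g, which proves (7).

If Q is constant at y ∈ I, then Q\*z = z ∨ y. So (7) shows that I is closed under binary joins.

Suppose that b ∉ I, and define the monotone map

$$Qz=\bigvee\{y_i:\ y_j\le z\text{ for all }j<i\}.$$

For z ∈ I we have b ≰ z, so there is a least i with yᵢ ≰ z. Then Qz ≤ z ∨ yᵢ ∈ I. Thus Q(I) ⊆ I, and (7) gives Q\*⊥ ∈ I. By induction on i, every prefixed point of Q lies above every yᵢ. So b ≤ Q\*⊥, and hence b ∈ I, a contradiction.

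Finally, a conjoint of v is a right adjoint of v, which forces v⊥ = ⊥. Taking for 𝒱 all maps that preserve nonempty joins therefore gives a reducible double category with no cofolding.

### Part 2: a folding does not suffice

Let Y = {⊥,a,b,⊤} be the four-element Boolean lattice. Take Y as the only object, all monotone self-maps as both horizontal and vertical arrows, and squares as in Part 1. This is a double category of quintets, so it has a folding. It satisfies (H), as in Part 1.

Let Q be constant at b, so that Q\*y = y ∨ b. Suppose that u: Q → T is a universal arrow to U₀. Then T is a closure operator and uQ ≤ Tu.

Factoring Q → Q\* through u gives a monotone r with ru = 1. Since Y is finite, also ur = 1. So rTu is a closure operator above Q, and hence Q\* ≤ rTu.

Let v send ⊤ to ⊤ and everything else to ⊥. Then vQ ≤ v, so v is a vertical map from Q to the identity monad. By universality, v = wu for some w with wT ≤ w. Hence

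$$vQ^*\le wurTu=wTu\le wu=v .$$

But vQ\*a = ⊤ and va = ⊥. So U₀ has no left adjoint, and (V⁻) fails.

### Part 3: groundedness cannot be omitted

Define a locally ordered 2-category K with objects X and Y, and with

$$K(X,X)=\{1\},\quad K(Y,X)=\varnothing,\quad K(X,Y)=\{x_0<x_1<x_2\},\quad K(Y,Y)=\{1,k,t\}.$$

The only strict inequalities in K(Y,Y) are 1 < t and k < t. Composition is given by

$$kk=kt=tk=k,\quad tt=t,\quad kx_i=x_0,\quad tx_0=x_0,\quad tx_1=tx_2=x_2 .$$

It is associative, being composition of functions on {x₀,x₁,x₂}, and it is monotone in each variable.

Let 𝔻 be K with only identity vertical arrows. It is trivially framed and has a cofolding. Its monads are the two identities and t. Let P\* be the least monad above P, so that 1\* = 1 and k\* = t\* = t.

Define R on objects by RP = P\*. Apart from the identity on X, there are two kinds of horizontal endomorphism map.

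- A map g: P → P′ with g ∈ K(Y,Y) and P′g ≤ gP. Put Rg = g. This is a monad map. For g ∈ {k,t} we have P′\*g = g = gP\*. For g = 1 we have P′ ≤ P, so P′\* ≤ P\*.
- A map x: 1_X → P with Px ≤ x. Put Rx = P\*x, which is a monad map 1_X → P\*.

These assignments are monotone, so they extend to vertical maps and squares.

To preserve horizontal composition we need P′\*gx = gP\*x. For g ∈ {k,t}, both sides equal gx. For g = 1, either P′ = P and there is nothing to prove, or P = t. In the latter case tx = x, and both sides equal x.

So R is a strict double functor, and RU = 1. The inequalities P ≤ P\* and x ≤ P\*x give a unit, and the counit is the identity. Thus (V) holds.

However, a local recursor for k would be a monad above k, and so would equal t. Since kx₁ ≤ x₁, it would force tx₁ ≤ x₁, which is false. So (H) fails.

### Part 4: a cofolding cannot replace weak restrictions in Theorem C(2)

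Take as objects the nonempty finite posets with binary meets, and as horizontal arrows the monotone maps. A vertical arrow X → X′ is a monotone map u: X′ → X. There is a square F → G over (u,v) exactly when Fu ≤ vG. This is a double category of inverse quintets, so it has a cofolding. The constant maps with value ⊥ are zeros.

For Q on Y, let Y_Q be the set of elements lying below some prefixed point. It is a down-set. It is nonempty, because the chain Qⁿ⊥ stabilizes. For y ∈ Y_Q, let T_Q y be the least prefixed point above y. Put R(Y,Q) = (Y_Q,T_Q).

Horizontal and vertical endomorphism maps are both given by monotone maps F with QF ≤ FP. Such a map preserves prefixed points. It therefore restricts to F′: X_P → Y_Q, with T_Q F′ ≤ F′T_P. Restriction makes R a strict double functor with RU = 1.

The inclusions Y_Q → Y form a vertical transformation η: 1 ⇒ UR with ηU = 1 and Rη = 1. So (V⁻) holds.

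Now let Y = {⊥,a,b} with a and b incomparable, and let Q be constant at a. No prefixed point lies above b, so (H) fails. By Theorem C(1), (V) fails too. ∎

## 8. Applications

### List objects and W-types are necessary

Let 𝕊pan(ℰ) and ℙoly(ℰ) be the framed bicategories of spans and of polynomials, the latter with cartesian squares, as in [FGK11].

**Corollary 8.1.**

1. For a pretopos ℰ, 𝕊pan(ℰ) satisfies (V⁻) if and only if ℰ has parametrized list objects.
2. For a locally cartesian closed category ℰ with a terminal object and finite disjoint coproducts, ℙoly(ℰ) satisfies (V⁻) if and only if ℰ has W-types.

*Proof.* The "if" directions are [FGK11, Prop. 3.8].

In both cases the initial object 0 of ℰ is strict. So the empty span and the empty polynomial are zeros. By Theorem C(2), property (V⁻) gives recursors.

Spans 1 → 1 are objects of ℰ, composed by the product. For these spans, (2) is the definition of a parametrized list object.

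The category of polynomials 0 → 1 is equivalent to ℰ. Under this equivalence, composition with a polynomial Q: 1 → 1 is the polynomial functor of Q. The free Q-algebra on the initial object is therefore an initial algebra for that functor, that is, a W-type. ∎

### Existence without conjoints or restrictions

Call a colimit A = colim Aⱼ of endomorphisms of Y and 2-cells *stable* if the following holds. For all F, G, u and v, squares AF → G over (u,v) correspond bijectively, by restriction, to compatible families of squares AⱼF → G over (u,v).

Recall the free-algebra chain of Adámek [Adá74]:

$$S_0=1,\qquad S_{i+1}=1+QS_i,\qquad S_\lambda=\operatorname{colim}_{i<\lambda}S_i\quad(\lambda\text{ a limit ordinal}).$$

Write $t_{ij}:S_i\to S_j$ for the connecting maps. The coprojections into $S_{i+1}$ are $t_{0,i+1}$ and a map $c_i:QS_i\to S_{i+1}$, and they satisfy $t_{i+1,j+1}\circ c_i=c_j\circ Qt_{ij}$.

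**Theorem 8.2.** Let 𝔻 be any double category. Suppose that for each Q there is an ordinal κ such that the chain exists up to stage κ+1, its coproducts and colimits are stable, and $t_{\kappa,\kappa+1}$ is invertible. Then 𝔻 satisfies (V⁺).

*Proof.* Put $Q^*=S_\kappa$, $e=t_{0\kappa}$ and $s=t_{\kappa,\kappa+1}^{-1}\circ c_\kappa$. By Theorem A it suffices to show that this is a recursor.

Fix (q,a,α), and put $d_{ij}=t_{i+1,j}\circ c_i$ for i < j. Call a square h: SⱼF → G over (u,v) a *j-solution* if

$$h\circ t_{0j}F=\alpha,\qquad h\circ d_{ij}F=a\circ\big(q(h\circ t_{ij}F)\big)\quad\text{for all } i<j.$$

A j-solution restricts to an i-solution for each i ≤ j. We show by induction that there is exactly one j-solution hⱼ. This is clear for j = 0. At a limit ordinal it follows from stability.

A (j+1)-solution must have the components α and a∘(qhⱼ). Let h be the square with these components. For i ≤ j we have

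$$h\circ d_{i,j+1}F=h\circ c_jF\circ Qt_{ij}F=a\circ\big(q(h_j\circ t_{ij}F)\big).\tag{8}$$

So $h\circ t_{j,j+1}F$ and $h_j$ have the same composites with $t_{0j}F$ and with every $d_{ij}F$ for i < j. By stability they are equal. Then (8) says that h is a (j+1)-solution, which completes the induction.

Since $s\circ Qt_{i\kappa}=d_{i\kappa}$ for i < κ, every solution of (2) is a κ-solution. Conversely,

$$h_\kappa\circ sF=h_{\kappa+1}\circ c_\kappa F=a\circ(qh_\kappa).$$

So $h_\kappa$ is the unique solution of (2). ∎

**Example 8.3.** Take locally presentable categories as objects and accessible functors as horizontal arrows. Take as vertical arrows the functors preserving binary coproducts and filtered colimits, and as squares the natural transformations vF → Gu.

The colimits in the chain are pointwise, and they are stable because vertical arrows preserve them. If Q preserves κ-filtered colimits for a regular cardinal κ, the chain converges at κ. So (V⁺) holds.

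This double category is not reducible. To see this, take u to be the identity of the terminal category, and v = Hom(ℤ/2, −) on abelian groups. Reducibility and the bijection Φ of Section 5 would make A ↦ Hom(vA,G) send colimits to limits, for every G. Then v would preserve colimits. But v does not preserve the epimorphism ℤ → ℤ/2. Thus Theorem A also applies to examples beyond the scope of Theorem B.
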